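\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath}
\usepackage{latexsym}

\title{Stable solution of the Logarithmic Minkowski problem up to linear maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\proof}{\noindent{\it Proof: }}
\newcommand{\proofbox}{\mbox{ $\Box$}\\}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bV}{\overline{V}}
\newcommand{\res}{{\rm res}}
\newcommand{\tr}{{\rm tr}}

\newtheorem{lemma}{LEMMA}[section]
\newtheorem{theo}[lemma]{THEOREM}
\newtheorem{coro}[lemma]{COROLLARY}
\newtheorem{prop}[lemma]{PROPOSITION}

\begin{document}

\maketitle

\begin{abstract}
A convex body whose centroid is the origin is shown to depend on its cone volume measure in a uniformly H\"older continuous way, up to a linear map. No symmetry, subspace concentration condition or diameter bound is assumed. The estimate is affine invariant, its constant is polynomial in the dimension, and its exponent $\frac12$ is attained up to a logarithmic factor and cannot be increased if $n\geq 3$.
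\end{abstract}

\section{Introduction}

Minkowski type problems ask how to recover a convex body from a measure on the sphere (see Schneider \cite{Sch14}). Among the $L_p$-Minkowski problems of Lutwak \cite{Lut93}, the case $p=0$, which goes back to Firey \cite{Fir74}, is singled out by its covariance under all linear maps.

Let $n\geq 2$, and let $K\subset\R^n$ be a convex body with $o\in{\rm int}\,K$. We write $V(K)$, $h_K$ and $S_K$ for its volume, support function and surface area measure. The cone volume measure of $K$ is $dV_K=\frac1nh_K\,dS_K$, and $\bV_K=V_K/V(K)$ is a probability measure on $S^{n-1}$. The Logarithmic Minkowski problem prescribes $V_K$. It is the weak form of the Monge-Amp\`ere equation
$$
h\det(\nabla^2h+h\,{\rm Id})=nf\qquad\mbox{on }S^{n-1}.
$$
For $\Phi\in{\rm GL}(n)$, let $\Phi_\sharp\mu$ be the image of a measure $\mu$ under $u\mapsto\Phi^{-T}u/|\Phi^{-T}u|$. Then $\bV_{\Phi K}=\Phi_\sharp\bV_K$.

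B\"or\"oczky, Lutwak, Yang, Zhang \cite{BLYZ13} proved that an even probability measure $\mu$ equals $\bV_K$ for an $o$-symmetric $K$ if and only if
\begin{equation}
\label{SCI}
\mu(L\cap S^{n-1})\leq\frac{\dim L}{n}
\end{equation}
for every proper linear subspace $L$, and in the case of equality, $\mu$ is concentrated on the union of $L$ and a complementary subspace.

Uniqueness is governed by the logarithmic Brunn-Minkowski inequality, conjectured in \cite{BLYZ12}. Saroglou \cite{Sar15} and B\"or\"oczky, Kalantzopoulos \cite{BoK} verified it under hyperplane symmetries. Recently, the preprint \cite{OAI} proved it for all $o$-symmetric bodies, and Liu, Sun, Xiong \cite{LSX} proved it for all {\it centered} bodies, namely, those whose centroid is the origin. They also settled uniqueness.

\begin{theo}[Liu, Sun, Xiong]
\label{unique}
Centered convex bodies $K$ and $C$ satisfy $\bV_K=\bV_C$ if and only if $K=K_1+\ldots+K_m$ and $C=a_1K_1+\ldots+a_mK_m$, where $a_i>0$ and the $K_i$ are centered convex bodies in complementary linear subspaces.
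\end{theo}

This paper is about stability. We compare probability measures on $S^{n-1}$ by
\begin{eqnarray*}
d_W(\mu,\mu')&=&\sup\left\{\textstyle\int f\,d(\mu-\mu'):\ f\mbox{ is $1$-Lipschitz}\right\},\\
\|\mu-\mu'\|_{TV}&=&\sup\left\{\textstyle\int f\,d(\mu-\mu'):\ |f|\leq1\right\}\ \geq\ d_W(\mu,\mu').
\end{eqnarray*}
Throughout, $c$ denotes a positive absolute constant whose value may change from line to line.

B\"or\"oczky, De \cite{BoD} considered bodies $K,C$ of volume one invariant under a Coxeter group without non-zero fixed points. They assumed that both cone volume measures give mass at most $(1-\tau)\frac{\dim L}n$ to the $\delta$-neighbourhood of each invariant proper subspace $L$, and proved
\begin{equation}
\label{BD}
\|h_K-h_C\|_\infty\leq \frac{c^n}{\tau}\,\delta^{-\frac{3n}\tau}n^{\frac{12n}\tau}\cdot d_W(V_K,V_C)^{\frac1{95n}}.
\end{equation}
Hu, Ivaki \cite{HuI} proved stability for measures of nearly constant density. For the classical Minkowski problem, sharp estimates are due to B\"or\"oczky, Machado, Ramos \cite{BMR}.

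The paper \cite{BoD} also exhibits two obstacles to a general theorem. If \eqref{SCI} is almost an equality, then solutions for nearby data may be arbitrarily far apart. In addition, flattening two unrelated bodies by the same linear map may bring their cone volume measures arbitrarily close in $d_W$, which is presented there as an obstruction to affine invariant stability. We show that both obstacles are purely linear. The first disappears if the bodies are compared up to a linear map, and the second disappears if the position of one of them is fixed.

A probability measure on $\R^n$ is isotropic if it has mean zero and covariance ${\rm Id}$, and $K$ is isotropic if the uniform probability measure $\lambda_K$ on $K$ is. Every centered body has an isotropic linear image, unique up to $O(n)$. Writing $W_p$ for the $L^p$ Wasserstein distance on $\R^n$, we compare the shapes of centered bodies by
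\begin{eqnarray*}
D_p(K,C)&=&\min\{W_p(\lambda_{\Phi K},\lambda_{\Psi C}):\ \Phi K\mbox{ and }\Psi C\mbox{ are isotropic}\},\\
\delta_{BM}(K,C)&=&\min\{t\geq0:\ K\subset\Phi C\subset e^tK\mbox{ for some }\Phi\in{\rm GL}(n)\}.
\end{eqnarray*}

\begin{theo}
\label{main}
Let $K$ and $C$ be centered convex bodies in $\R^n$ and let $\eta\in(0,\frac12]$. Assume that at least one of the following holds:
\begin{description}
\item[(a)] $\|\bV_K-\bV_C\|_{TV}\leq\eta$;
\item[(b)] $K$ is isotropic and $d_W(\bV_K,\bV_C)\leq\eta$.
\end{description}
Then, for an absolute constant $c>1$,
\begin{eqnarray}
\label{D1est}
D_1(K,C)&\leq&c\,n^2\sqrt{\eta\log\frac n\eta}\,,\\
\label{BMest}
\delta_{BM}(K,C)&\leq&c\,\eta^{\frac1{n+3}}\qquad\mbox{provided }\eta<c^{-n}.
\end{eqnarray}
\end{theo}

Version (a) is affine invariant. In version (b), nothing is assumed about the position of $C$, which may be arbitrarily elongated.

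Both versions follow from a statement about approximate solutions. For a probability measure $\mu$ on $S^{n-1}$ and a centered $K$, we define the {\it residual}
$$
\res(\mu,K)=d_W(\Phi_\sharp\mu,\bV_{\Phi K}),\qquad\mbox{where $\Phi K$ is isotropic.}
$$
It does not depend on the choice of $\Phi$. We have $\res(\Psi_\sharp\mu,\Psi K)=\res(\mu,K)$ for $\Psi\in{\rm GL}(n)$, and $\res(\mu,K)\leq\|\mu-\bV_K\|_{TV}$.

\begin{theo}
\label{approx}
Let $\mu$ be any Borel probability measure on $S^{n-1}$ and let $\eta\in(0,\frac12]$. If the centered convex bodies $K$ and $C$ satisfy $\res(\mu,K)\leq\eta$ and $\res(\mu,C)\leq\eta$, then \eqref{D1est} and \eqref{BMest} hold.
\end{theo}

Here $\mu$ need not be a cone volume measure. As a result, the even problem becomes well posed on the whole set $\mathcal M$ of even probability measures satisfying \eqref{SCI}, including those that have no solution. Let $BM(n)$ be the Banach-Mazur compactum, that is, the space of linear equivalence classes $[K]$ of $o$-symmetric convex bodies with the metric $\delta_{BM}$.

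\begin{coro}
\label{wellposed}
There is a unique weakly continuous map $\mathcal K:\mathcal M\to BM(n)$ such that $\mathcal K(\bV_K)=[K]$ for every $o$-symmetric $K$. It satisfies
$$
\delta_{BM}(\mathcal K(\mu),\mathcal K(\mu'))\leq c\,\|\mu-\mu'\|_{TV}^{\frac1{n+3}}
\qquad\mbox{if }\|\mu-\mu'\|_{TV}<c^{-n}.
$$
In addition, $\mathcal K$ induces a homeomorphism between $BM(n)$ and the space of even measures with $\int u\otimes u\,d\mu=\frac1n{\rm Id}$ modulo $O(n)$.
\end{coro}

The exponents in Theorem~\ref{main} are of the right size, already for $o$-symmetric polytopes.

\begin{theo}
\label{sharp}
There is $\gamma>0$ depending on $n$ such that for arbitrarily small $\eta>0$, one finds $o$-symmetric polytopes $K,C$ with $\|\bV_K-\bV_C\|_{TV}\leq\eta$ and
\begin{description}
\item[(i)] $D_1(K,C)\geq\gamma\sqrt\eta$, provided $n\geq3$;
\item[(ii)] $\delta_{BM}(K,C)\geq\gamma\,\eta^{\frac1{n-1}}$ (for another pair).
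\end{description}
\end{theo}

We do not know whether the logarithm in \eqref{D1est} is needed, or whether $\frac1{n+3}$ can be replaced by $\frac1{n-1}$ in \eqref{BMest}. We also note that Theorem~\ref{main} does not formally contain \eqref{BD}, as it allows a linear map. Boxes of different side lengths show that this map cannot be omitted in our generality.

The paper is arranged as follows. Without subspace concentration, the distortion between $K$ and $C$ cannot be bounded. Section~\ref{secdist} shows that it can be reduced to $(n/\eta)^{2n}$ while the residuals at most double. Section~\ref{secinf} proves that a perturbation with small deficit in the infinitesimal logarithmic Brunn-Minkowski inequality is generated by an almost linear vector field. Section~\ref{secpath} integrates this along a logarithmic path. Theorems~\ref{main} and~\ref{approx} and Corollary~\ref{wellposed} are proved in Section~\ref{secproof}, and Theorem~\ref{sharp} in Section~\ref{secsharp}.

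\section{Bounding the distortion between $K$ and $C$}
\label{secdist}

According to Kannan, Lov\'asz, Simonovits \cite{KLS}, an isotropic convex body $K$ satisfies
\begin{equation}
\label{round}
\varrho B^n\subset K\subset n\varrho B^n,\qquad\varrho=\sqrt{(n+2)/n}.
\end{equation}
The next lemma shortens the large gaps in the spectrum of a matrix. Shortening gaps is a known device in frame scaling (see Dadush, Ramachandran \cite[Theorem~4.6]{DaR}). Here we move the unit vectors as well, and the bound does not depend on the measure.

\begin{lemma}
\label{gaps}
Let $\Lambda$ be a positive definite matrix and $\varepsilon\in(0,1)$. There exist a positive definite $\Lambda'$, the ratio of whose extreme eigenvalues is at most $\varepsilon^{-2(n-1)}$, and a Borel map $u\mapsto u'$ of $S^{n-1}$ into itself such that
$$
|u'-u|\leq(n-1)\varepsilon\quad\mbox{and}\quad
\left|\frac{\Lambda'u'}{|\Lambda'u'|}-\frac{\Lambda u}{|\Lambda u|}\right|\leq(n-1)\varepsilon .
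$$
\end{lemma}
\proof Let $\Lambda={\rm diag}(\lambda_1,\ldots,\lambda_n)$ with $\lambda_1\geq\ldots\geq\lambda_n$. It suffices to reduce one ratio $\lambda_j/\lambda_{j+1}>\varepsilon^{-2}$ to $\varepsilon^{-2}$, keeping the other consecutive ratios, with both errors at most $\varepsilon$.

Write $u=(a,b)\in\R^j\times\R^{n-j}$ and $\Lambda=(\Lambda_1,\Lambda_2)$. Set $\gamma=\varepsilon^{-2}\lambda_{j+1}/\lambda_j<1$ and $\Lambda'=(\gamma\Lambda_1,\Lambda_2)$. If $a=o$ or $b=o$, let $u'=u$. Otherwise, let $t$ be the point of $[1,1/\gamma]$ nearest to $\varepsilon|b|/|a|$, and let $u'$ be the unit vector in the direction $(ta,b)$.

If $t=1$, then $u'=u$. If $t>1$, then $|a|\leq t|a|\leq\varepsilon|b|$, so $u$ and $u'$ lie on a common arc of length $\arctan\varepsilon$ starting at $(o,b)/|b|$.

The direction of $\Lambda'u'$ is $(t\gamma\Lambda_1a,\Lambda_2b)$, which is the direction of $\Lambda u$ if $t=1/\gamma$. If $t<1/\gamma$, then $t|a|\geq\varepsilon|b|$, and hence
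$$
|\Lambda_1a|\geq t\gamma|\Lambda_1a|\geq t\gamma\lambda_j|a|\geq\varepsilon^{-1}\lambda_{j+1}|b|\geq\varepsilon^{-1}|\Lambda_2b|.
$$
Thus these two directions also lie on a common arc of length $\arctan\varepsilon$.
\proofbox

\begin{prop}
\label{replace}
Under the hypotheses of Theorem~\ref{approx}, there exist a probability measure $\mu'$ and a linear image $C'$ of $C$ such that $\res(\mu',K)\leq2\eta$, $\res(\mu',C')\leq2\eta$ and
$$
K\subset C'\subset e^RK\qquad\mbox{for }R=2n\log\frac n\eta .
$$
\end{prop}
\proof We may assume that $K$ is isotropic. By polar decomposition, $C=\Lambda C_0$, where $C_0$ is isotropic and $\Lambda$ is positive definite. Note that $(\Lambda^{-1})_\sharp\mu$ is the image of $\mu$ under $u\mapsto\Lambda u/|\Lambda u|$.

Apply Lemma~\ref{gaps} with $\varepsilon=\eta/n$, and let $\mu'$ be the image of $\mu$ under $u\mapsto u'$. Then
$$
d_W(\mu',\mu)\leq\eta\quad\mbox{and}\quad
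d_W\big((\Lambda'^{-1})_\sharp\mu',(\Lambda^{-1})_\sharp\mu\big)\leq\eta,
$$
which give the residual bounds for $C'=\Lambda'C_0$. We may rescale $\Lambda'$ so that its smallest eigenvalue is $n$. Then \eqref{round} yields $K\subset C'\subset n^2\varepsilon^{-2(n-1)}K\subset e^RK$.
\proofbox

\section{On the infinitesimal logarithmic Brunn-Minkowski inequality}
\label{secinf}

In this section, $d\nu=e^{-U}dx$ is an isotropic probability measure with $U\in C^\infty(\R^n)$ and $D^2U\geq\varepsilon\,{\rm Id}$ for some $\varepsilon>0$. We write $\E$ for integration against $\nu$, and $\|\cdot\|_r$ for the norm of $L^r(\nu)$. Let $\Pi$ be the orthogonal projection of $L^2(\nu)$ onto the orthogonal complement of the affine functions.

We use the moment coordinates of \cite{OAI}, which rest on Berman, Berndtsson \cite{BeB}, Cordero-Erausquin, Klartag \cite{CEK} and Klartag \cite{Kla14}. By \cite[Lemma~3.1]{LSX}, there is a smooth convex $\varphi$ such that $x=\nabla\varphi(y)$ is a diffeomorphism of $\R^n$ mapping $e^{-\varphi}dy$ to $\nu$, and $\tau=D^2\varphi(y)$ satisfies
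\begin{equation}
\label{MA}
0<\tau\leq\frac4\varepsilon\,{\rm Id},\qquad\log\det\tau=U(x)-\varphi(y).
\end{equation}
From now on, $\nabla$ and $D$ refer to $x$, while $\partial_k=\partial/\partial y_k$. Repeated indices are summed. Let $\nabla^*X=\langle\nabla U,X\rangle-{\rm div}\,X$, acting row by row on matrices, and let
$$
\Gamma(G)=\langle\tau\nabla G,\nabla G\rangle,\qquad
AG=\nabla^*(\tau\nabla G)=\langle x,\nabla G\rangle-\tr(\tau D^2G).
$$
Thus $A1=0$ and $Ax_i=x_i$.

The operator $-A$ is the weighted Laplacian of the Riemannian metric $\tau^{-1}$ with the measure $\nu$. This metric is complete by \eqref{MA}, so $A$ is essentially self-adjoint on $C_c^\infty$. Its Bakry-\'Emery tensor is non-negative by Kolesnikov \cite{Kol14}. Hence $\Gamma(e^{-tA}G)\leq\frac1{2t}e^{-tA}(G^2)$ (see \cite[Theorem~4.7.2]{BGL}), and so
\begin{equation}
\label{grad}
\|\Gamma(e^{-tA}G)^{1/2}\|_r\leq(2t)^{-1/2}\|G\|_r\qquad\mbox{for }r\geq2.
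\end{equation}
We also use Borell's inequality $\|\ell\|_r\leq cr\|\ell\|_2$ for affine $\ell$ and $r\geq2$. As in Fathi's proof \cite{Fat19} of an estimate of Klartag \cite{Kla14}, applying \eqref{grad} to the eigenfunction $\langle\theta,x\rangle$ with $t=1$ gives
\begin{equation}
\label{taumom}
\|\langle\tau\theta,\theta\rangle^{1/2}\|_r\leq cr\qquad\mbox{for $\theta\in S^{n-1}$ and }r\geq2.
\end{equation}

To $v\in C_c^\infty(\R^n)$, we associate
$$
S=\tau\,D^2v\,\tau,\qquad X=\nabla^*S,\qquad f=\nabla^*X,\qquad P=(DX)\tau=(\partial_kX_i)_{i,k}.
$$
According to \cite[Section~4]{OAI} and \cite[Section~3.1]{LSX},
\begin{equation}
\label{ident}
X_i=(x_j-\partial_j)(\tau D^2v)_{ij},\qquad X=\tau\nabla(A-1)v,\qquad f=A(A-1)v.
\end{equation}
In particular, $X$ is a gradient in $y$, so $P$ is symmetric. By \cite[Lemma~3.2]{LSX}, {\it the functions $f$ are dense in the range of $\Pi$.} For symmetric matrices, we set $\langle P,S\rangle_\tau=\tr(\tau^{-1}P\tau^{-1}S)$. Finally, let
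$$
\mathcal E(v)=\E\big[\langle D^2U\,X,X\rangle+\tr(D^2U\,S\tau^{-1}S)\big].
$$

The next lemma is the tensor estimate of \cite{OAI} with one remainder kept. Remainders were used in \cite{LSX} to treat equality. We include the calculation for completeness.

\begin{lemma}
\label{tensor}
We have $\E f^2\geq\mathcal E(v)+\E|P-S|_\tau^2$ and $\E|S|^2_\tau\leq4\,\E f^2$.
\end{lemma}
\proof Bochner's formula reads $\E f^2=\E[\langle D^2U\,X,X\rangle+\tr((DX)^2)]$, where $\tr((DX)^2)=|P|_\tau^2$. Therefore both claims follow from
\begin{equation}
\label{key}
2\,\E\langle P,S\rangle_\tau\geq\E|S|_\tau^2+\E\,\tr(D^2U\,S\tau^{-1}S),
\end{equation}
the first by expanding $|P-S|^2_\tau$, and the second by the Cauchy-Schwarz inequality.

Subscripts on $v$ and $U$ denote derivatives in $x$, subscripts on $\varphi$ denote derivatives in $y$, and $(\tau^{ab})=\tau^{-1}$. Let $N=\tau D^2v$ and $Z=D^2v\,\tau\,D^2v$.

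By \eqref{ident}, $P_{ik}=(x_j-\partial_j)\partial_kN_{ij}+S_{ik}$. Since $x_j-\partial_j$ is the adjoint of $\partial_j$ and $\langle P,S\rangle_\tau=P_{ik}v_{ik}$, we get
$$
\E\langle P,S\rangle_\tau=\E|S|^2_\tau+\E[\partial_kN_{ij}\,\partial_jv_{ik}].
$$
In the $y$ coordinates, $A=-\tau^{ab}\partial_a\partial_b+U_a\partial_a$. Differentiating the equation in \eqref{MA} twice gives
$$
(\tau\,D^2U\,\tau)_{ij}=\tau_{ij}-A\tau_{ij}-\tau^{ac}\tau^{bd}\varphi_{iab}\varphi_{jcd}.
$$
We multiply this by $Z_{ij}$ and integrate by parts. It follows that the left hand side of \eqref{key} minus the right hand side is the expectation of
$$
2\,\partial_kN_{ij}\,\partial_jv_{ik}+\tau^{ab}\varphi_{aij}\,\partial_bZ_{ij}+\tau^{ac}\tau^{bd}\varphi_{iab}\varphi_{jcd}Z_{ij}.
$$
This expression is invariant under $x\mapsto\Phi x$, $y\mapsto\Phi^{-T}y$. So at a given point, we may assume that $\tau={\rm Id}$ and $D^2v={\rm diag}(b_1,\ldots,b_n)$. There, without summation, $\partial_kN_{ij}=v_{ijk}+b_j\varphi_{ijk}$ and $\partial_kZ_{ij}=(b_i+b_j)v_{ijk}+b_ib_j\varphi_{ijk}$. By the symmetry of third derivatives, the expression equals
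$$
\sum_{i,j,k}\Big(2v_{ijk}^2+4b_iv_{ijk}\varphi_{ijk}+(b_i^2+b_ib_j)\varphi_{ijk}^2\Big)
$$
$$
=\sum_{i,j,k}\left(2\Big(v_{ijk}+\frac{b_i+b_j+b_k}3\,\varphi_{ijk}\Big)^2+\frac{(b_i-b_j)^2}6\,\varphi_{ijk}^2\right)\geq0 .
$$
\proofbox

\begin{lemma}
\label{resolvent}
On the range of $\Pi$, we have $A\geq\frac65$. If $2\leq r\leq\frac{40}{19}$ and $G\in L^r(\nu)$, then $k=(A-1)^{-1}\Pi G$ satisfies
$$
\|\Gamma(k)^{1/2}\|_r\leq c\|G\|_r .
$$
\end{lemma}
\proof Two integrations by parts give $\|Av\|_2^2-\E[vAv]=\E[vf]=\E|S|_\tau^2\geq0$ for $v\in C_c^\infty$. As $C_c^\infty$ is a core for $A$, the spectrum of $A$ avoids $(0,1)$.

Let $Q$ be the restriction of $A(A-1)$ to the range of $\Pi$. It is non-negative, and it is injective because its range is dense. For $f=Q\Pi v$, Lemma~\ref{tensor} gives
$$
\|Q^{-1/2}f\|_2^2=\E[vf]=\E|S|^2_\tau\leq4\|f\|_2^2 .
$$
These $f$ are dense and $Q^{-1/2}$ is closed. Therefore $Q\geq\frac14$, which means that $A\geq\frac{1+\sqrt2}2>\frac65$ on the range of $\Pi$.

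Thus $e^{-tA}\Pi$ has norm at most $e^{-6t/5}$ on $L^2$. On $L^4$, its norm is at most $c$ by Borell's inequality. Since $\frac1r=\frac{1-\vartheta}2+\frac\vartheta4$ with $0\leq\vartheta\leq\frac1{10}$, the Riesz-Thorin theorem bounds its norm on $L^r$ by $ce^{-27t/25}$. Using \eqref{grad} for the time $\min\{t,1\}$, we obtain
$$
\|\Gamma(e^{-tA}\Pi G)^{1/2}\|_r\leq c\max\{1,t^{-1/2}\}\,e^{-27t/25}\|G\|_r .
$$
The lemma follows from $k=\int_0^\infty e^te^{-tA}\Pi G\,dt$.
\proofbox

\begin{prop}
\label{almostlinear}
Let $\frac{40}{21}\leq p<2$. Assume that $g\in L^2(\nu)$ and $\sigma\in\R$ satisfy
\begin{equation}
\label{hyp}
2\,\E[fg]\leq\sigma+\mathcal E(v)\qquad\mbox{for all }v\in C_c^\infty(\R^n).
\end{equation}
Then $\Delta=\sigma-\|\Pi g\|_2^2\geq0$. Moreover, there exist a matrix $M$ and a vector field $Y\in L^2(\nu)$, whose coordinates are orthogonal to affine functions, such that $\Pi g=\nabla^*(Mx+Y)$ in the weak sense and
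$$
\|Y\|_p\leq\frac{c\sqrt n}{2-p}\,\sqrt\Delta .
$$
\end{prop}
\proof Choose $v_j$ such that $f_j\to\Pi g$ in $L^2$. Lemma~\ref{tensor} and \eqref{hyp} give
$$
\limsup_{j\to\infty}\E|P_j-S_j|_\tau^2\leq\sigma+\lim_{j\to\infty}\big(\E f_j^2-2\,\E[f_jg]\big)=\Delta .
$$
By \eqref{ident}, $X_j=\tau\nabla A^{-1}f_j$. Since $\tau$ is bounded and $A\geq1$ on functions of mean zero, $X_j$ converges in $L^2$ to a field $X$ with $\nabla^*X=\Pi g$. We have $\E X=o$ because $X_j=\nabla^*S_j$. Hence $X=Mx+Y$, where $Y=\Pi X$ coordinatewise.

Let $\theta\in S^{n-1}$. For $k$ in the domain of $A$, integration by parts gives
$$
\E[\langle\theta,X_j\rangle Ak]=\E\langle\theta,P_j\nabla k\rangle
\quad\mbox{and}\quad
\E[\langle\theta,X_j\rangle k]=\E\langle\theta,S_j\nabla k\rangle .
$$
Let $r=\frac p{p-1}\leq\frac{40}{19}$ and $G\in L^r(\nu)$, and take $k=(A-1)^{-1}\Pi G$. Subtracting the two identities, we get
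$$
\E[\langle\theta,X_j\rangle\Pi G]=\E\langle\theta,(P_j-S_j)\nabla k\rangle
\leq\E\big[\langle\tau\theta,\theta\rangle^{1/2}\,|P_j-S_j|_\tau\,\Gamma(k)^{1/2}\big].
$$
We apply H\"older's inequality with the exponents $\frac{2p}{2-p}$, $2$ and $r$, then \eqref{taumom} and Lemma~\ref{resolvent}, and let $j\to\infty$. This yields
$$
\E[\langle\theta,Y\rangle G]\leq\frac c{2-p}\sqrt\Delta\,\|G\|_r .
$$
Hence $\|\langle\theta,Y\rangle\|_p\leq\frac c{2-p}\sqrt\Delta$. Averaging the $p$th power over $\theta\in S^{n-1}$ completes the proof.
\proofbox

\section{The change of shape along a logarithmic path}
\label{secpath}

A logarithmic combination of centered bodies need not be centered. Following \cite{LSX}, for a convex body $M$ with $o\in{\rm int}\,M$ we consider
$$
F(M)=\min_{\xi\in\R^n}\log\int_Me^{-\langle\xi,x\rangle}dx .
$$
The minimized function is strictly convex and coercive. At its minimizer, the probability measure $\nu_M$ with density $e^{-\langle\xi,x\rangle-F(M)}$ on $M$ has mean zero. We have $F(M)\leq\log V(M)$, and if $M$ is centered, then equality holds and $\nu_M=\lambda_M$. In addition, $F(\Phi M)=F(M)+\log|\det\Phi|$, and $\nu_{\Phi M}$ is the image of $\nu_M$ under $\Phi$.

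We extend $D_p$ to log-concave probability densities of mean zero as the least $W_p$ distance between isotropic linear images. It satisfies the triangle inequality, it increases with $p$, and it does not change if a linear map is applied to either argument.

Given continuous functions $h>0$ and $z$ on $S^{n-1}$, let $h_t=he^{tz}$ and
\begin{equation}
\label{Kt}
K_t=\{x\in\R^n:\ \langle x,u\rangle\leq h_t(u)\mbox{ for all }u\in S^{n-1}\}.
\end{equation}
The concavity in the next statement is due to \cite{LSX}.

\begin{prop}
\label{path}
The function $t\mapsto F(K_t)$ is concave. If $R\geq2$, $0<a\leq1$ and $\frac{40}{21}\leq p<2$, then
$$
D_p(\nu_{K_a},\nu_{K_{R-a}})^2\leq\frac{cn\,(R+2\log\frac1a)}{(2-p)^2}
\Big(F(K_1)-F(K_0)+F(K_{R-1})-F(K_R)\Big).
$$
\end{prop}
\proof {\it Step 1: smoothing.} For $q\geq1$, let $\psi(s)=\log(1+e^{q(s-1)})$. With $w=u/h_t(u)$ and $\ell=\langle w,x\rangle$, we set
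$$
U_t^0(x)=\frac{|x|^2}q+\int_{S^{n-1}}\psi(\ell)\,du,\qquad
F_q(t)=\min_\xi\log\int_{\R^n}e^{-U^0_t(x)-\langle\xi,x\rangle}dx .
$$
The minimizer $\xi_t$ is smooth in $t$. The probability measure $\nu_t$ with the potential $U_t=U_t^0+\langle\xi_t,x\rangle+F_q(t)$ has mean zero. Taking $\E$ and $\Pi$ with respect to $\nu_t$, let
\begin{eqnarray*}
g&=&-\frac{\partial U_t^0}{\partial t}=\int_{S^{n-1}}z\,\ell\psi'(\ell)\,du,\\
\sigma&=&\E\frac{\partial^2U^0_t}{\partial t^2}=\E\int_{S^{n-1}}z^2\big(\ell\psi'(\ell)+\ell^2\psi''(\ell)\big)\,du .
\end{eqnarray*}
The function $-\partial U_t/\partial t$ differs from $g$ by an affine function. It is orthogonal to affine functions because the mass and the mean of $\nu_t$ are constant. Hence it equals $\Pi g$. Differentiating $F_q'=\E g$, we obtain
$$
F_q''=\|\Pi g\|_2^2-\sigma .
$$

{\it Step 2: verifying \eqref{hyp}.} Fix $t$, and change the linear coordinates so that $\nu_t$ is isotropic; the vectors $w$ transform as covectors. Since $f=\nabla^*X$ and $X=\nabla^*S$,
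$$
\E[f\,\ell\psi'(\ell)]=\E\big[(\ell\psi''+\psi')\langle w,X\rangle\big]
=\E\big[\psi''\cdot\big(\ell\langle w,X\rangle+\langle Sw,w\rangle\big)\big].
$$
Pointwise, we have
$$
2z\ell\langle w,X\rangle\leq z^2\ell^2+\langle w,X\rangle^2,\qquad
2z\langle Sw,w\rangle\leq z^2\langle\tau w,w\rangle+\langle S\tau^{-1}Sw,w\rangle .
$$
Moreover, $A\ell=\ell$ gives $\E[\psi''\langle\tau w,w\rangle]=\E[\ell\psi']$, and $\int\psi''\,w\otimes w\,du\leq D^2U_t$. Integration over $u$ proves \eqref{hyp}. Thus Proposition~\ref{almostlinear} applies with $\Delta=-F_q''(t)\geq0$, and it provides $M$ and $Y$.

{\it Step 3: the speed of the shape.} Let $\tilde\nu_s$ be the image of $\nu_{t+s}$ under $e^{-sM}$. For small $s$, the first two derivatives in $s$ of $\log(d\tilde\nu_s/d\nu_t)$ are $O(1+|x|^2)$, because $\psi'$ and $\psi''$ are bounded. As $\nu_t$ has Gaussian tails, we have in $L^2(\nu_t)$
$$
\frac{d\tilde\nu_s}{d\nu_t}=1+s\big(\Pi g-\nabla^*(Mx)\big)+O(s^2)=1+s\nabla^*Y+O(s^2).
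$$
Since $\E[x_ix_j\nabla^*Y]=\E[Y_ix_j+Y_jx_i]=0$, the covariance of $\tilde\nu_s$ is ${\rm Id}+O(s^2)$. Hence
$$
D_p(\nu_t,\nu_{t+s})\leq W_p(\nu_t,\tilde\nu_s)+O(s^2).
$$
The error term $\rho_s$ in the density has mean zero, so it equals $\nabla^*(\tau\nabla A^{-1}\rho_s)$. Therefore $d\tilde\nu_s/d\nu_t=1+\nabla^*Y_s$, where $\|Y_s\|_p\leq|s|\,\|Y\|_p+O(s^2)$.

We now use a standard interpolation (compare Peyre \cite{Pey}). The measure $(1-\vartheta)\nu_t+\vartheta\tilde\nu_s$ has a density $m_\vartheta\geq1-\vartheta$ with respect to $\nu_t$. As a curve in $\vartheta\in[0,1)$, it solves the continuity equation with velocity $Y_s/m_\vartheta$. The $W_p$ length of such a curve is at most the time integral of the $L^p$ norm of the velocity \cite[Theorem~8.3.1]{AGS}. Thus
$$
W_p(\nu_t,\tilde\nu_s)\leq\|Y_s\|_p\int_0^1(1-\vartheta)^{\frac1p-1}d\vartheta=p\|Y_s\|_p .
$$
We conclude that for every $t$,
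$$
\limsup_{s\to0}\frac{D_p(\nu_t,\nu_{t+s})}{|s|}\leq\frac{c\sqrt n}{2-p}\sqrt{-F_q''(t)} .
$$

{\it Step 4: integration.} The right hand side is continuous in $t$, so its integral over $[a,R-a]$ bounds $D_p(\nu_a,\nu_{R-a})$. For $\omega(t)=\min\{t,1,R-t\}$, we have $\int_a^{R-a}\omega^{-1}\leq R+2\log\frac1a$ and
$$
-\int_0^R\omega F_q''=F_q(1)-F_q(0)+F_q(R-1)-F_q(R).
$$
The Cauchy-Schwarz inequality gives the claimed estimate for $\nu_t$ and $F_q$.

Finally, fix $t$ and let $q\to\infty$. Then $U_t^0\to0$ in ${\rm int}\,K_t$ and $U_t^0\to\infty$ outside $K_t$. Also $U_t^0(x)\geq q\max\{\alpha|x|-\beta,0\}$ with $\alpha,\beta>0$ independent of $q$. By dominated convergence, the convex functions of $\xi$ defining $F_q(t)$ converge to the strictly convex, coercive function defining $F(K_t)$. Hence the minima and the minimizers converge, and $\nu_t\to\nu_{K_t}$ weakly and with all moments. Both assertions pass to the limit.
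\proofbox

The next lemma handles the two ends of the path.

\begin{lemma}
\label{ends}
Let $K$ be centered, and let the convex body $M$ satisfy $bK\subset M\subset e^abK$, where $b>0$ and $0<a\leq1$. Then for any probability measure $\mu$ on $S^{n-1}$,
\begin{eqnarray}
\label{end1}
F(M)-F(K)&\leq&n\int_{S^{n-1}}\log\frac{h_M}{h_K}\,d\mu+4n^2\,\res(\mu,K),\\
\label{end2}
D_2(\lambda_K,\nu_M)&\leq&cn\,(na)^{1/4}.
\end{eqnarray}
\end{lemma}
\proof By linear invariance and homogeneity, we may assume that $K$ is isotropic and $b=1$. Consider \eqref{Kt} with $h=h_K$ and $z=\log(h_M/h_K)$. Concavity, $F\leq\log V$ and Aleksandrov's variational formula \cite[Section~7.5]{Sch14} give
$$
F(M)-F(K)\leq\lim_{t\to0^+}\frac{\log V(K_t)-\log V(K)}t=n\int_{S^{n-1}}z\,d\bV_K .
$$
By \eqref{round}, $\log h_K$ is $n$-Lipschitz and $\log h_M$ is $en$-Lipschitz on $S^{n-1}$. So $z$ is $4n$-Lipschitz, and \eqref{end1} follows.

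Since $K$ is centered and $K\subset M$, the relative entropy of $\lambda_K$ with respect to $\nu_M$ is $F(M)-\log V(K)\leq na$. Both measures are supported in $e(n+1)B^n$. Hence Pinsker's inequality gives $W_2(\lambda_K,\nu_M)^2\leq cn^2\sqrt{na}$.

Let $s_i^2$ be the eigenvalues of the covariance matrix $\Sigma$ of $\nu_M$. The triangle inequality in $L^2$, applied to each coordinate of a coupling in an eigenbasis, shows that $\sum(s_i-1)^2\leq W_2(\lambda_K,\nu_M)^2$. The map $\Sigma^{-1/2}$ makes $\nu_M$ isotropic, and it moves $\nu_M$ by at most $(\sum(s_i-1)^2)^{1/2}$ in $W_2$. This proves \eqref{end2}.
\proofbox

\section{Proof of Theorem~\ref{main}}
\label{secproof}

We need a simple passage from transport distance to inclusion.

\begin{lemma}
\label{inclusion}
If $K$ and $C$ are isotropic, $\delta\in(0,1)$ and $(1-\delta)K\not\subset C$, then
$$
W_p(\lambda_K,\lambda_C)^p\geq\frac1e\Big(\frac\delta2\Big)^{n+p}.
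$$
\end{lemma}
\proof Choose $u\in S^{n-1}$ with $h_C(u)<(1-\delta)h_K(u)$, and $x\in K$ with $\langle x,u\rangle=h_K(u)$. By Gr\"unbaum's inequality, $K^+=\{y\in K:\langle y,u\rangle\geq0\}$ has $\lambda_K(K^+)\geq1/e$. The subset $(1-\frac\delta2)x+\frac\delta2K^+$ of $K$ has $\lambda_K$-measure at least $\frac1e(\frac\delta2)^n$. Its distance from $C$ is at least $\frac\delta2h_K(u)\geq\frac\delta2$ by \eqref{round}.
\proofbox

\noindent{\bf Proof of Theorem~\ref{approx} }
Let $\mu'$, $C'$ and $R\geq2$ be given by Proposition~\ref{replace}. We consider the path \eqref{Kt} with
$$
h=h_K,\qquad z=\frac1R\log\frac{h_{C'}}{h_K},\qquad\mbox{so that }0\leq z\leq1 .
$$
Then $K_0=K$, $K_R=C'$, and for $t\geq0$,
\begin{equation}
\label{sandwich}
K\subset K_t\subset e^tK,\qquad e^{-t}C'\subset K_{R-t}\subset C'.
\end{equation}
As $h_{K_t}\leq h_t$, we have $\log(h_{K_1}/h_K)\leq z$ and $\log(h_{K_{R-1}}/h_{C'})\leq-z$. Therefore \eqref{end1} yields
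\begin{eqnarray*}
F(K_1)-F(K_0)&\leq&n\int z\,d\mu'+8n^2\eta,\\
F(K_{R-1})-F(K_R)&\leq&-n\int z\,d\mu'+8n^2\eta .
\end{eqnarray*}
The integrals cancel when we add these inequalities.

Let $a=\eta^2/n$, so that $R+2\log\frac1a\leq4n\log\frac n\eta$. For $\frac{40}{21}\leq p<2$, Proposition~\ref{path} gives
$$
D_p(\nu_{K_a},\nu_{K_{R-a}})^2\leq\frac{cn^4}{(2-p)^2}\,\eta\log\frac n\eta .
$$
By \eqref{sandwich} and \eqref{end2}, both $D_2(\lambda_K,\nu_{K_a})$ and $D_2(\lambda_{C'},\nu_{K_{R-a}})$ are at most $cn\sqrt\eta$. Since $C'$ is a linear image of $C$, we conclude that
\begin{equation}
\label{Dp}
D_p(K,C)\leq\frac{cn^2}{2-p}\sqrt{\eta\log\frac n\eta}\,.
\end{equation}
The choice $p=\frac{40}{21}$ proves \eqref{D1est}.

For \eqref{BMest}, let $p=2-\frac1{20n}$ and $\alpha=\frac p{2(n+p)}\leq\frac1n$. Replace $K$ and $C$ by isotropic images attaining $D_p(K,C)$. By Lemma~\ref{inclusion} and \eqref{Dp}, we have $(1-\delta)K\subset C$ and $(1-\delta)C\subset K$ whenever
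$$
c\Big(n^6\eta\log\frac n\eta\Big)^\alpha\leq\delta<1 .
$$
Here $\alpha\big(1-\frac1{2(n+3)}\big)\geq\frac1{n+3}$ and $\eta^{\frac1{2(n+3)}}\log\frac n\eta\leq cn$. So the lower bound on $\delta$ is at most $(cn^7)^{1/n}\cdot c\eta^{\frac1{n+3}}\leq c\eta^{\frac1{n+3}}$. If $\eta<c^{-n}$ for a large enough $c$, then this is at most $\frac12$. For $\delta\leq\frac12$, the two inclusions give $\delta_{BM}(K,C)\leq-2\log(1-\delta)\leq4\delta$.
\proofbox

\noindent{\bf Proof of Theorem~\ref{main} }
The measure $\mu=\bV_C$ has $\res(\mu,C)=0$. Either (a) or (b) implies $\res(\mu,K)\leq\eta$, so Theorem~\ref{approx} applies.
\proofbox

\noindent{\bf Proof of Corollary~\ref{wellposed} }
Let $\mu\in\mathcal M$ and $t\in(0,1)$, and let $\mu_0$ be the uniform probability measure on $S^{n-1}$. The measure $(1-t)\mu+t\mu_0$ satisfies \eqref{SCI} strictly. By \cite{BLYZ13}, it equals $\bV_{Q_t}$ for an $o$-symmetric $Q_t$, and $\res(\mu,Q_t)\leq2t$.

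By Theorem~\ref{approx}, $[Q_t]$ is Cauchy as $t\to0$. We define $\mathcal K(\mu)$ to be its limit. The same theorem shows that for $o$-symmetric $K$ and $0<\eta<c^{-n}$,
\begin{equation}
\label{near}
\res(\mu,K)\leq\eta\quad\mbox{implies}\quad\delta_{BM}([K],\mathcal K(\mu))\leq c\eta^{\frac1{n+3}} .
\end{equation}
In particular, $\mathcal K(\bV_K)=[K]$. Since $\res(\mu',Q_t)\leq2t+\|\mu-\mu'\|_{TV}$, the H\"older estimate follows from \eqref{near}.

If $\mu_j\to\mu$ weakly in $\mathcal M$, then $\res(\mu_j,Q_t)\to\res(\mu,Q_t)\leq2t$ for each fixed $t$. So \eqref{near} also gives $\mathcal K(\mu_j)\to\mathcal K(\mu)$. The map $\mathcal K$ is unique because $\bV_{Q_t}\to\mu$.

Let $\mathcal I$ be the weakly compact set of even measures with $\int u\otimes u\,d\mu=\frac1n{\rm Id}$. By \cite{BLYZ13} and B\"or\"oczky, Lutwak, Yang, Zhang \cite{BLYZ15}, an even probability measure is of the form $\bV_K$ with $o$-symmetric $K$ if and only if some $\Phi_\sharp$ maps it into $\mathcal I$. Hence $\mathcal K$ induces a continuous surjection $\mathcal I/O(n)\to BM(n)$, and it remains to check injectivity.

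If $\mu,\mu'\in\mathcal I$ have the same image, then after an orthogonal map, $\mu'=(\Lambda^{-1})_\sharp\mu$ for a positive definite $\Lambda$. The convex function
$$
t\mapsto\int\log|\Lambda^tu|\,d\mu(u)-\frac tn\log\det\Lambda
$$
has zero derivative at $t=0$ and at $t=1$, so it is constant on $[0,1]$. This forces $\mu$-almost every $u$ to be an eigenvector of $\Lambda$, and thus $\mu'=\mu$.
\proofbox

\section{Optimality of the exponents in Theorem~\ref{main}}
\label{secsharp}

In this section, the implied constants depend on $n$.\\

\noindent{\bf Proof of Theorem~\ref{sharp} (i) }
Let $a_1,a_2,a_3\in\R^2$ be unit vectors with $a_1+a_2+a_3=o$. For small $\varepsilon\geq0$ and $T\in(0,1]$, consider the twisted hexagonal prism
$$
Q(\varepsilon,T)=\{(w,s)\in\R^2\times[-T,T]:\ |\langle a_i,w\rangle-\varepsilon s|\leq1,\ i=1,2,3\}\times[-1,1]^{n-3}.
$$
Its facet normals do not depend on $T$, and the area of the hexagon at height $s$ is proportional to $1-3\varepsilon^2s^2$.

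Each facet coming from the cube has normalized cone volume $\frac1{2n}$, and each of the facets $s=\pm T$ has $\frac1{2n}+O(\varepsilon^2)$. The six lateral facets share the rest equally by symmetry. Therefore $K=Q(\varepsilon,1)$ and $C=Q(\varepsilon,\varepsilon)$ satisfy $\|\bV_K-\bV_C\|_{TV}=O(\varepsilon^2)$. We note that $C$ is a linear image of $Q(\varepsilon^2,1)$.

Suppose that $D_1(K,C)=o(\varepsilon)$ along a sequence $\varepsilon\to0$, and let $K'$ and $C'$ be isotropic images attaining $D_1(K,C)$. Along a subsequence, they converge to a common linear image $Q$ of $Q(0,1)$, and their facets converge bijectively to the facets of $Q$.

A fixed Lipschitz test function supported in ${\rm int}\,Q$ shows that $V(K')-V(C')=o(\varepsilon)$. Near a relative interior point of a facet of $Q$, the two bodies are the subgraphs of affine functions $\ell_1$ and $\ell_2$. Test functions supported near this point give $\int\chi\cdot(\ell_1-\ell_2)=o(\varepsilon)$ for every fixed Lipschitz function $\chi$ supported in a small ball of the facet. Hence corresponding facet normals of $K'$ and $C'$ differ by $o(\varepsilon)$.

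Now the three normals of $K'$ coming from $(a_i,-\varepsilon)$ span a parallelepiped whose $3$-dimensional volume is of exact order $\varepsilon$. Their limits are coplanar and pairwise non-parallel, so the corresponding normals of $C'$ belong to lateral facets. These span a volume $O(\varepsilon^2)$, which is a contradiction. Thus $\liminf_{\varepsilon\to0}D_1(K,C)/\varepsilon>0$.
\proofbox

\noindent{\bf Proof of Theorem~\ref{sharp} (ii) }
As in \cite{BoD}, we cut off the vertices of a cube. For small $s>0$, let $K=[-1,1]^n$ and $C=\{x\in K:\sum|x_i|\leq n-s\}$. Then $\|\bV_K-\bV_C\|_{TV}=O(s^{n-1})$.

Let $\delta=\delta_{BM}(K,C)$ and $\Psi K\subset C\subset e^\delta\Psi K$. Comparing volumes shows that $d=|\det\Psi|\geq e^{-n\delta}(1-s^n/n!)$. Since $\Psi K\subset K$, each row of $\Psi$ has $\ell_1$ norm at most $1$. By Hadamard's inequality, each row has Euclidean norm at least $d$, and hence an entry of absolute value at least $d^2$.

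If $x$ is a vertex of $K$, it follows that every coordinate of $\Psi x$ has absolute value at least $2d^2-1$. As $\Psi x\in C$, we obtain $n(2d^2-1)\leq n-s$. Therefore
$$
\frac s{2n}\leq1-d^2\leq2n\delta+\frac{2s^n}{n!},
$$
and $\delta\geq s/(8n^2)$ if $s$ is small.
\proofbox

\end{document}
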